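# The junction condition for gas and canal networks, derived from the multidimensional Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional models of compressible flow on a network need a coupling condition at each junction, and several incompatible conditions are in use. We determine which one follows from the multidimensional Euler equations for smooth subsonic flow. A smooth subsonic network solution is a limit of classical flows in suitable thin branched domains if and only if it conserves mass and has a continuous Bernoulli function at each vertex. In two dimensions the flows may have arbitrary vorticity. In three dimensions the vorticity must be tangent to the wall, and an example shows that this restriction cannot be dropped. For each junction shape through which the flow can pass subsonically, we construct exact solutions on the whole time interval of the network solution and prove convergence rates. No smallness of amplitude or time is assumed.

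## 1. The problem and previous results

Barotropic gas flow in a pipe, and shallow water flow in a canal, are described for smooth solutions by

$$\partial_t\rho+\partial_s(\rho u)=0,\qquad \partial_tu+\partial_sB=0,\qquad B=\tfrac12u^2+h(\rho),\quad h'(\rho)=p'(\rho)/\rho. \tag{1}$$

At a junction, conservation of mass does not determine the solution; see the survey [5]. The proposed additional conditions include:

- equal pressure (Banda, Herty and Klar [3]);
- equal momentum flux $\rho u^2+p$ (Colombo and Garavello [7]);
- equal Bernoulli function $B$ (Reigstad, Flåtten, Haugen and Ytrehus [19]);
- a dissipative condition obtained formally from a kinetic model (Holle, Herty and Westdickenberg [11]);
- conditions depending on the junction angles (Briani, Puppo and Ribot [6]).

Finding the physically correct condition is described in [11] as "the most challenging problem in modeling (gas) networks". The candidates have been compared through well-posedness [8], energy balance [19] and numerical simulation [6]. Energy balance alone does not decide the question when three or more pipes meet.

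The natural test is to solve the multidimensional equations in pipes of width $\varepsilon$ and let $\varepsilon\to0$. The best previous rigorous results of this kind that I know are the following.

- For *linear* acoustics the limit is the Kirchhoff condition [12, 14, 20]. The first three candidates have the same linearization at rest, so this does not distinguish them.
- For the *nonlinear* Euler equations in a single nozzle, without a junction, the limit was justified by Bella, Feireisl, Lewicka and Novotný [4].
- *Steady* subsonic potential flows in nozzles with two ends were constructed in all dimensions by Du, Xin and Yan [10].
- For viscous incompressible flow, a different regime, the Kirchhoff law was justified in [17].

To my knowledge, no nonlinear coupling condition has previously been derived from the time-dependent multidimensional Euler equations. One obstacle is that the velocity gradient in a junction has size $1/\varepsilon$. The relative energy method of [4] then loses a factor $e^{Ct/\varepsilon}$.

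We use the idea that Mel'nyk and Rohde [18] applied to linear convection-dominated transport. The vertex is resolved by a stationary problem on the rescaled, unbounded junction, with time as a parameter. The solvability condition of that problem supplies a vertex condition.

Here the node problem is nonlinear, and the maximum principle used in [18] is unavailable. We replace it by an energy estimate that differentiates only in time. This works because the node layer varies quickly in space but slowly in time. Combining time derivatives with elliptic regularity is a method from [9, 13], used for thin plates in [2].

## 2. Setting and results

Let $d\in\{2,3\}$, and let $p\in C^\infty(0,\infty)$ satisfy $p'>0$ and $p''\ge0$. This includes $p=\rho^\gamma$ for $\gamma\ge1$, and the shallow water equations.

**The domain.** Fix a finite connected graph embedded in $\mathbb R^d$ with straight edges and vertex set $\mathcal V$. Cycles are allowed. Each edge $e$ has a cross-section $\omega_e\subset e^\perp$, which is a bounded interval or a smooth bounded simply connected planar domain. At a vertex $v$, we write $\tau_e$ for the unit vector pointing from $v$ along $e$. The coordinate $s$ and the velocity $u_e$ are measured in that direction.

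A *node* at $v$ is a smooth connected open set $\Xi_v\subset\mathbb R^d$ consisting of a bounded core and disjoint outlets

$$O_e=\{s\tau_e+y:\ s>L,\ y\in\omega_e\},\qquad e\ni v.$$

We take $L\ge1$ so large that the lateral boundaries of the outlets belong to $\partial\Xi_v$.

Fix a small $r_0>0$. The thin network $\Omega_\varepsilon$ equals $v+\varepsilon\Xi_v$ in each ball $B(v,r_0)$, and equals the union of the pipes $e+\varepsilon\omega_e$ elsewhere. Vertices of degree one are closed ends. We consider

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\quad \partial_tu+u\cdot\nabla u+\nabla h(\rho)=0\ \text{ in }\Omega_\varepsilon,\qquad u\cdot n=0\ \text{ on }\partial\Omega_\varepsilon. \tag{E}$$

Smooth solutions $(\rho^\varepsilon,u^\varepsilon)$ on $[0,T]$ with $\rho^\varepsilon>0$ *converge* to $(\rho_e,u_e)_e$ if two conditions hold. They are uniformly bounded, and for every $\delta>0$,

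$$|\rho^\varepsilon-\rho_e|+|u^\varepsilon-u_e\tau_e|\to0$$

uniformly in time on the part of pipe $e$ at distance at least $\delta$ from $\mathcal V$.

The junction condition we derive is

$$\sum_{e\ni v}|\omega_e|\,(\rho_eu_e)(t,0)=0,\qquad B_e(t,0)=B_v(t)\quad\text{for all }e\ni v. \tag{J}$$

**Theorem 1 (no other condition can arise).** *Let smooth solutions of (E) converge to $(\rho_e,u_e)$, continuous on $[0,T]$ times each closed edge, with $\rho_e>0$. Assume*

$$d=2,\qquad\text{or}\qquad d=3\ \text{ and }\ \operatorname{curl}u^\varepsilon(0)\cdot n=0\text{ on }\partial\Omega_\varepsilon. \tag{W}$$

*Then (J) holds, whatever the nodes are. For $d=3$ the conclusion is false without (W).*

**The node problem.** We describe a state by $w=(B,u)$ and put

$$\rho(w)=h^{-1}\big(B-\tfrac12|u|^2\big),\qquad m(w)=\rho(w)u.$$

Let $\mathcal S$ be the open set of subsonic states, where $\rho(w)$ is defined and $|u|^2<p'(\rho(w))$. Since $p''\ge0$, each nonempty slice $\{u:(B,u)\in\mathcal S\}$ is a ball centred at $0$. On $\mathcal S$ set

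$$\sigma=\rho/p'(\rho),\qquad b=\sigma u,\qquad A=\partial_um=\rho I-\sigma\,u\otimes u.$$

The matrix $A$ is positive definite. In particular, a subsonic axial velocity is a smooth function $U(B,q)$ of $B$ and the flux $q=\rho u$.

Let $\Lambda_v$ be the set of $\lambda=(B,(q_e)_{e\ni v})$ such that $\sum|\omega_e|q_e=0$ and each $U_e=U(B,q_e)$ is defined. A *node flow* for $\lambda$ is a function $N\in C^\infty(\overline{\Xi}_v)$ with

$$\operatorname{div}m(B,\nabla N)=0,\qquad \partial_nN=0,\qquad \nabla N-U_e\tau_e\in L^2(O_e), \tag{2}$$

such that $(B,\nabla N)$ takes values in a compact subset of $\mathcal S$. Let $\mathcal A_v\subset\Lambda_v$ be the set of $\lambda$ that have a node flow $N_\lambda$.

**Theorem 2 (derivation of the network model).** *Let $(\rho_e,u_e)$ be a smooth subsonic solution of (1), (J) on an open time interval containing $[0,T]$. Suppose that*

$$\lambda_v(t):=\big(B_v(t),((\rho_eu_e)(t,0))_{e\ni v}\big)\in\mathcal A_v\qquad\text{for all }v\text{ and }t\in[0,T].$$

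*Then for all small $\varepsilon$, (E) has a smooth irrotational subsonic solution on $[0,T]$. With $C,\beta>0$ independent of $\varepsilon$ and $t$, the following hold.*

1. *In pipe $e$,*
$$|\rho^\varepsilon-\rho_e|+|u^\varepsilon-u_e\tau_e|\le C\big(\sqrt\varepsilon+e^{-\beta\operatorname{dist}(x,\mathcal V)/\varepsilon}\big).$$
*The mean of the left side over the pipe is at most $C\varepsilon$.*
2. *Near $v$,*
$$\big|u^\varepsilon-\nabla N_{\lambda_v(t)}\big(\tfrac{x-v}{\varepsilon}\big)\big|\le C(\sqrt\varepsilon+|x-v|).$$
3. *Suppose that at $t=0$ the network solution is at rest, with constant density, near each vertex. Then the initial data of $(\rho^\varepsilon,u^\varepsilon)$ are exactly $(\rho_e,u_e\tau_e)(0,s)$, extended by constants to the cores.*

In case 3, the usual relative energy argument for fixed $\varepsilon$ (see [4]) shows that this is the only smooth solution with these data.

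**Theorem 3 (the hypothesis on the nodes).**

(a) *Node flows are unique up to a constant. The set $\mathcal A_v$ is open in $\Lambda_v$ and contains every $(B,0)\in\Lambda_v$.*

(b) *If $\lambda_n\in\mathcal A_v$ converge to a point of $\Lambda_v\setminus\mathcal A_v$, then no compact subset of $\mathcal S$ contains the states of all their node flows.*

(c) *For every compact $\mathcal K\subset\Lambda_v$ there is a node, with the prescribed outlet directions and cross-sections, for which $\mathcal K\subset\mathcal A_v$.*

Thus Theorem 2 applies to every junction shape for small fluxes, and it keeps applying until the node flow ceases to be uniformly subsonic. Theorems 1, 2 and 3(c) give a complete characterization.

**Corollary 4.** *Let $(\rho_e,u_e)$ be a smooth subsonic solution of (1) on each closed edge, for $t$ in an open interval. It satisfies (J) if and only if, on each compact time interval and for some choice of nodes, it is a limit of smooth solutions of (E) satisfying (W).*

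These results concern smooth flows and smooth walls. They make no claim about shocks, transonic junctions or viscous separation.

## 3. Proof of Theorem 1

**Mass.** Integrate the continuity equation over $[t_1,t_2]$ and over the region around $v$ bounded by the sections $s=\delta$. This region has volume $O((\delta+\varepsilon)\varepsilon^{d-1})$. Divide by $\varepsilon^{d-1}$, let $\varepsilon\to0$, and then let $\delta\to0$. Since $t_1,t_2$ are arbitrary, the first part of (J) follows.

**Bernoulli's law on the wall.** For the one-form $\alpha=u^\varepsilon\cdot dx$, the velocity equation reads

$$\partial_t\alpha+i_{u^\varepsilon}d\alpha+dB^\varepsilon=0.$$

Since $u^\varepsilon$ is tangent to the wall, the same equation holds for the restriction $\tilde\alpha$ of $\alpha$ to $\partial\Omega_\varepsilon$. Applying $d$ shows that $d\tilde\alpha$ is transported by the flow on the wall. By (W) it vanishes initially, hence always. Therefore

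$$\partial_t\tilde\alpha=-dB^\varepsilon\quad\text{on }\partial\Omega_\varepsilon. \tag{3}$$

Call two outlets *neighbours* if their walls meet the same component of $\partial\Xi_v$. Since $\Xi_v$ is connected, the Jordan–Brouwer theorem shows that each component of $\mathbb R^d\setminus\overline\Xi_v$ has connected boundary. So for $d=2$ cyclically adjacent outlets are neighbours, and for $d=3$ all outlets are.

For neighbours $e,e'$, choose a curve in the wall, of length at most $2\delta+C\varepsilon$, joining points $x,x'$ on the sections $s=\delta$ of the two pipes. Integrating (3) along this curve and in time gives

$$\Big|\int_{t_1}^{t_2}\big(B^\varepsilon(t,x)-B^\varepsilon(t,x')\big)\,dt\Big|\le C(\delta+\varepsilon).$$

Letting $\varepsilon\to0$ and then $\delta\to0$ gives $B_e(t,0)=B_{e'}(t,0)$. This proves (J).

**A counterexample without (W).** Use cylindrical coordinates $(r,\vartheta,\xi_3)$. Take a node made of the chamber $\{r<3,\ |\xi_3|<1\}$, an axial outlet within $r<1$, and a radial outlet attached at the rim. Round off all corners. For $0\ne f\in C_c^\infty(1,2)$ put

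$$u=f(r)e_\vartheta,\qquad h(\rho)=h(1)+\int_0^r\frac{f(r')^2}{r'}\,dr'.$$

This is a smooth steady solution tangent to the wall, and it remains one after rescaling by $\varepsilon$. The gas is at rest in both pipes, but the two values of $B$ differ by $\int f^2/r\,dr>0$. ∎

## 4. The node problem

Fix a node $\Xi$. Let $\dot H$ be the space of $\eta\in H^1_{\rm loc}(\overline\Xi)$ with $\nabla\eta\in L^2$. Let $\mathcal G=\nabla\dot H$, and let $\Pi$ be the orthogonal projection of $L^2$ onto $\mathcal G$.

Gradients of functions with bounded support are dense in $\mathcal G$. To see this, interpolate $\eta$ to its mean value on a distant unit cell of each outlet, using the Poincaré inequality. Then bring that constant to zero linearly over a long interval. Consequently, for smooth $F\in L^2$,

$$\Pi F=0\iff \operatorname{div}F=0\ \text{ and }\ F\cdot n=0. \tag{4}$$

Let $H^k_\beta$ be the space of functions whose derivatives up to order $k$ lie in $L^2$ after multiplication by $e^{\beta s}$ in the outlets.

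**Lemma 5.** *Let $M$ be a symmetric, uniformly positive matrix field on $\Xi$, bounded with all its derivatives. There is $\beta_0>0$, depending only on $\Xi$ and the ellipticity bounds, with the following property. Let $0\le\beta\le\beta_0$, $F\in H^k_\beta$, and $g\in C_c^\infty(\overline\Xi)$ with $\int g=0$. Then*

$$\int M\nabla\zeta\cdot\nabla\eta=\int(F\cdot\nabla\eta+g\eta)\qquad\text{for all }\eta\in\dot H$$

*has a unique solution $\nabla\zeta\in\mathcal G$, and $\nabla\zeta\in H^k_\beta$. If $g=0$, then $\|\nabla\zeta\|_{H^k_\beta}\le C\|F\|_{H^k_\beta}$. For $\beta=0$, the constant depends on $\Xi$ only through uniform bounds on local boundary charts.*

*Proof.* Existence, uniqueness and the $L^2$ bound follow from the Lax–Milgram lemma.

Decay follows from the classical Saint-Venant argument. In one outlet put $E_j=\int_{s>j}|\nabla\zeta|^2$, with $j$ beyond the support of $g$. Let $\bar\zeta_j$ be the mean of $\zeta$ on $\{j<s<j+1\}$. Test with $\zeta-\bar\zeta_j$ times a cutoff that rises from $0$ to $1$ across this cell. The Poincaré inequality on the cell gives

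$$E_{j+1}\le C(E_j-E_{j+1})+C\int_{s>j}|F|^2.$$

Hence $E_{j+1}\le\frac{C}{C+1}E_j+\int_{s>j}|F|^2$. Choose $\beta_0$ with $e^{2\beta_0}\frac C{C+1}<1$. For $0<\beta\le\beta_0$, multiply by $e^{2\beta j}$, sum over a finite range, absorb, and let the range grow. This gives the weighted $L^2$ bound.

The $H^k_\beta$ bound follows by summing local regularity estimates for the conormal problem, subtracting a constant from $\zeta$ on each patch. ∎

In particular, for small $\beta$, $\Pi$ is bounded on $H^k_\beta$, and $Z\mapsto\Pi(MZ)$ is an isomorphism of $\mathcal G\cap H^k_\beta$.

### Proof of Theorem 3

Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes near $(-\infty,L]$ and equals $1$ on $[L+1,\infty)$. Let $\chi_e$ be $\chi(s)$ on $O_e$ and zero elsewhere.

The field $\sum q_e\chi_e\tau_e$ is tangent to the wall. Its divergence has compact support and integral $\sum|\omega_e|q_e=0$. This is where conservation of mass enters as a solvability condition. By Lemma 5, subtracting an exponentially decaying gradient produces a divergence-free tangent field $J_q$, linear in $q$.

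The field $V_\lambda=\sum U_e\chi_e\tau_e$ is a gradient, and $(B,V_\lambda)$ is subsonic. Write $\nabla N=V_\lambda+Z$ with $Z\in\mathcal G$. By (4), problem (2) becomes

$$\mathcal F(\lambda,Z):=\Pi\big[m(B,V_\lambda+Z)-J_q\big]=0. \tag{5}$$

**Uniqueness.** Test the difference of two such equations with $Z_1-Z_2$. The map $m(B,\cdot)$ is strictly monotone on the subsonic ball, so $Z_1=Z_2$.

**Bounds.** Suppose the states of a node flow lie in a compact set $K\subset\mathcal S$. We may enlarge $K$ so that its slices are balls centred at $0$. The equation is uniformly elliptic on $K$. Local Hölder gradient estimates for the conormal problem [16], followed by Schauder estimates, bound all derivatives of $\nabla N$ in terms of $K$.

Put $M=\int_0^1A(B,V_\lambda+rZ)\,dr$. Then (5) reads

$$\Pi(MZ)=-\Pi[m(B,V_\lambda)-J_q].$$

Lemma 5 bounds $Z$ in every $H^k_\beta$, with $\beta>0$ depending only on $K$ and bounds depending only on $K$ and $k$. The Arzelà–Ascoli theorem now gives (b).

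**Openness and smooth dependence.** For $k\ge3$, $H^k_\beta$ is an algebra embedded in $C^1$. So $\mathcal F$ is a smooth map into $\mathcal G\cap H^k_\beta$ near any node flow. Its derivative in $Z$ is $\Pi A(B,\nabla N)$, which is an isomorphism.

The implicit function theorem gives solutions for nearby $\lambda$. They are uniformly subsonic, and smooth by Schauder theory. Since $N=0$ is a node flow for $q=0$, this proves (a).

By uniqueness, the solutions obtained for different $k$ agree. Thus on each compact subset of $\mathcal A_v$ there is $\beta>0$ such that

$$\big|\partial_\lambda^\gamma\partial_\xi^\alpha(\nabla N_\lambda-U_e\tau_e)\big|\le C_{\alpha\gamma}e^{-\beta s}\quad\text{in }O_e, \tag{6}$$

with uniform bounds in the core. We normalize $N_\lambda$ to vanish at a fixed point. Then $N_\lambda-U_es$ is bounded in $O_e$, together with all its derivatives in $\lambda$ and $\xi$.

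**Proof of (c).** We enlarge a node until the flow in it is slow, and then taper its outlets gradually.

Start with any node $\Xi$. Problem (2) is invariant under $N\mapsto\ell N(\cdot/\ell)$. By (a), we can fix $\ell$ so large that $\ell\Xi$ carries a node flow $N'$ for $(B,\ell^{1-d}q)$ whenever $(B,q)\in\mathcal K$. In its outlets write

$$N'=U(B,\ell^{1-d}q_e)s+W_e'.$$

Choose a smooth $a:\mathbb R\to[1,\ell]$ equal to $\ell$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta$, let $\Phi$ be the identity on the core of $\ell\Xi$, and let

$$\Phi(s,y)=(s,\ a(\delta s)y/\ell)$$

on its outlets. Then $\Xi^\delta=\Phi(\ell\Xi)$ is a node with the prescribed cross-sections. Its boundary charts are bounded uniformly in $\delta$.

The Piola transform

$$J=\Big(\frac{D\Phi\ m(B,\nabla N')}{\det D\Phi}\Big)\circ\Phi^{-1}$$

is divergence-free and tangent to $\partial\Xi^\delta$. Define $N^0=N'$ in the core, and in the outlets put

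$$N^0=W_e'\circ\Phi^{-1}+\int_0^sU\big(B,a(\delta s')^{1-d}q_e\big)\,ds'.$$

In the core and for $s\le1/\delta$ we have $m(B,\nabla N^0)=J$. For $s\ge1/\delta$,

$$\nabla N^0=U(B,a^{1-d}q_e)\tau_e+O(e^{-\beta s}),\qquad J=a^{1-d}q_e\Big(\tau_e+\delta\frac{a'}{a}y\Big)+O(e^{-\beta s}),$$

and the same error bounds hold for derivatives. The term containing $\delta a'$ is supported on a length $1/\delta$. Hence

$$\|m(B,\nabla N^0)-J\|_{H^3(\Xi^\delta)}\le C\sqrt\delta .$$

The states $(B,\nabla N^0)$ stay in a fixed compact subset of $\mathcal S$ and have uniformly bounded derivatives. By Lemma 5 with $\beta=0$, the operator $\Pi A(B,\nabla N^0)$ has a uniformly bounded inverse on $\mathcal G\cap H^3$. The quadratic Taylor remainder of $m(B,\nabla N^0+Z)$ has Lipschitz constant $O(r)$ on the ball of radius $r$ in $H^3$.

For one small $\delta$ and all $(B,q)\in\mathcal K$, the contraction principle therefore solves

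$$\Pi[m(B,\nabla N^0+Z)-J]=0,\qquad \|Z\|_{H^3}\le C\sqrt\delta.$$

By (4) and Schauder theory, this gives a node flow. ∎

## 5. The approximate solution

Assume the hypotheses of Theorem 2. By Theorem 3(a) they hold on $I=[t_0,T]$ for some $t_0<0$. Write

$$D\phi=(-\partial_t\phi,\nabla\phi),\qquad \mathcal E(w)=\partial_t\rho(w)+\operatorname{div}m(w).$$

Suppose that $w=(B,u)$ is locally of the form $D\phi$, that $\mathcal E(w)=0$, and that $u\cdot n=0$. Then $(\rho(w),u)$ solves (E), because $u$ is irrotational and $\partial_tu+\nabla B=0$.

We use the normalized inner product $\langle f,g\rangle=\varepsilon^{1-d}\int_{\Omega_\varepsilon}f\cdot g$, with norm $\|\cdot\|$. The notation $f=\mathcal O(g)$ means

$$|\partial_t^j(\varepsilon\nabla)^\alpha f|\le C_{j\alpha}\,g\quad\text{for all }j,\alpha.$$

Time derivatives carry no factor $\varepsilon$ in this notation.

**Lemma 6.** *For small $\varepsilon$ there is a smooth field $w^a=(B^a,u^a)=\mathcal O(1)$ on $I\times\overline\Omega_\varepsilon$. It is locally of the form $D\phi^a$, takes values in a fixed compact subset of $\mathcal S$, and satisfies $u^a\cdot n=0$. Moreover, for every $j$ and every $\eta\in H^1(\Omega_\varepsilon)$,*

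$$\mathcal E(w^a)=\mathcal O(1),\qquad |\langle\partial_t^j\mathcal E(w^a),\eta\rangle|\le C_j\,\varepsilon\,(\|\eta\|+\|\nabla\eta\|). \tag{7}$$

*Proof.* **Construction.** Fix $v$ and put $\phi_v(t)=-\int_0^tB_v$. By (1), the state $w_e=(B_e,u_e\tau_e)$ has a potential $\phi_e(t,s)$. By the second part of (J), we can choose its additive constant so that $\phi_e(t,0)=\phi_v(t)$.

Let $N=N_{\lambda_v(t)}(\xi)$, where $\xi=(x-v)/\varepsilon$. Let $\theta(s)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $s\le r_0/4$ and to $0$ for $s\ge r_0/2$. Put $\bar\chi=1-\chi(s/\varepsilon)$.

In the core, set $\phi^a=\phi_v+\varepsilon N$. In the half of pipe $e$ adjacent to $v$, where $s>\varepsilon L$, set

$$\phi^a=\phi_e+\theta\,\big[\varepsilon N-u_e(t,0)s\big]-\bar\chi\,\big[\phi_e-\phi_v-u_e(t,0)s\big].$$

The two formulas agree near $s=\varepsilon L$, and $\partial_n\phi^a=0$. In the middle of a pipe, the potentials coming from its two ends differ by a constant. So $w^a=D\phi^a$ is globally defined.

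Write $w^N=(B_v,\nabla_\xi N)$ and $w_e^0=w_e(t,0)$. The first bracket above is $\mathcal O(\varepsilon)$ by (6). The second is $\mathcal O(\varepsilon^2)$ on the support of $\bar\chi$. Therefore

$$w^a=\begin{cases}w^N+\mathcal O(\varepsilon)&\text{in the core},\\ w_e+\theta(w^N-w_e^0)+\mathcal O(\varepsilon)&\text{in the pipe}.\end{cases} \tag{8}$$

For $s\le\sqrt\varepsilon$ this is close to $w^N$, and for $s\ge\sqrt\varepsilon$ it is close to $w_e$. So its range lies in a fixed compact subset of $\mathcal S$.

**Nonlinear functions of $w^a$.** Let $F$ be $\rho$ or $m$, extended smoothly to all states from a neighbourhood of the compact set of states just considered. Define $F^c=F(w^N)$ in the core, and in the pipe define

$$F^c=F(w_e)+\theta\,[F(w^N)-F(w_e^0)]-\bar\chi\,[F(w_e)-F(w_e^0)].$$

This function is smooth. We claim that

$$F(w^a)=F^c+\mathcal O(\varepsilon). \tag{9}$$

In the core this follows from (8). In the pipe put

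$$z_1=w_e-w_e^0=\mathcal O(s),\qquad z_2=\theta(w^N-w_e^0)=\mathcal O(e^{-\beta s/\varepsilon}).$$

Then

$$\begin{aligned}&F(w_e^0+z_1+z_2)-F(w_e^0+z_1)-F(w_e^0+z_2)+F(w_e^0)\\ &\qquad=\int_0^1\!\!\int_0^1F''(w_e^0+rz_1+r'z_2)[z_1,z_2]\,dr\,dr'=\mathcal O(se^{-\beta s/\varepsilon})=\mathcal O(\varepsilon).\end{aligned}$$

Where $\theta=1$, the expressions $F(w_e^0+z_2)-F(w_e^0)$ and $\theta[F(w^N)-F(w_e^0)]$ coincide. Elsewhere both are exponentially small. The $\bar\chi$ term in $F^c$ is $\mathcal O(\varepsilon)$. This proves (9).

**The residual.** Both $m(w^a)$ and $m^c$ are tangent to the wall. By (9),

$$\mathcal E(w^a)=g+\partial_tf_0+\operatorname{div}f,\qquad f_0,f=\mathcal O(\varepsilon),\quad f\cdot n=0, \tag{10}$$

where $g=\partial_t\rho^c+\operatorname{div}m^c$.

We have $\mathcal E(w_e)=0$ and $\operatorname{div}m(w^N)=0$. Thus $g=\partial_t\rho(w^N)$ in the core. In the pipe,

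$$\begin{aligned}g={}&\theta\,\partial_t[\rho(w^N)-\rho(w_e^0)]+\theta'\tau_e\cdot[m(w^N)-m(w_e^0)]\\&-\bar\chi\,\partial_t[\rho(w_e)-\rho(w_e^0)]-\partial_s\big(\bar\chi\,\tau_e\cdot[m(w_e)-m(w_e^0)]\big).\end{aligned}$$

Hence $g=\mathcal O(e^{-\beta\operatorname{dist}(x,\mathcal V)/\varepsilon})$, which gives the first part of (7).

For the second part, the terms with $f_0$ and $f$ in (10) obey the required bound, after an integration by parts in the case of $f$. For $g$, put $\|\eta\|_*=\|\eta\|+\|\nabla\eta\|$. The one-dimensional Sobolev inequality along a pipe gives

$$\varepsilon^{1-d}\int_{\text{section}}\eta^2\le C\|\eta\|_*^2$$

for every cross-section. Apply the Poincaré inequality, with a boundary term on one section, on a fixed truncation of $\Xi_v$. After rescaling, this gives

$$\varepsilon^{-d}\int_{\text{core}}\eta^2\le C\|\eta\|_*^2.$$

Since $\int_0^\infty e^{-\beta s/\varepsilon}ds=\varepsilon/\beta$, these two bounds imply

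$$\langle e^{-\beta\operatorname{dist}(x,\mathcal V)/\varepsilon},|\eta|\rangle\le C\varepsilon\|\eta\|_*.$$

This proves (7). ∎

## 6. An estimate uniform in ε

Put $G=-(\rho,m)$ and $\operatorname{Div}(F_0,F')=\partial_tF_0+\operatorname{div}F'$. Direct differentiation gives

$$G'(w)D\zeta=\big(\sigma\zeta_t+b\cdot\nabla\zeta,\ \ b\zeta_t-A\nabla\zeta\big). \tag{11}$$

Choose a smooth $\chi_0(t)$ that vanishes near $t_0$ and equals $1$ for $t\ge0$. Then $R=\chi_0\,\mathcal E(w^a)$ also satisfies (7). We seek a single-valued function $\psi$ with

$$\operatorname{Div}\big[G(w^a+D\psi)-G(w^a)\big]=R,\qquad \partial_n\psi=0. \tag{12}$$

For such a $\psi$, the field $w=w^a+D\psi$ satisfies $\mathcal E(w)=0$ for $t\ge0$.

Define

$$\|f\|_k=\sum_{|\alpha|\le k}\|(\varepsilon\nabla)^\alpha f\|,\qquad [\![f]\!]_k=\sum_{j\le k}\|\partial_t^jf\|_{k-j}.$$

With $z=D\psi$, put

$$X_k=\sum_{j\le k}\|\partial_t^jz\|,\qquad X=X_4,\qquad Y=[\![z]\!]_4.$$

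**Proposition 7.** *There are $\kappa,C_1>0$ such that the following holds for all small $\varepsilon$. If a smooth solution of (12) satisfies $Y\le\kappa\sqrt\varepsilon$ on $[t_1,t_2]\subset I$, then*

$$Y\le C_1\mu\quad\text{on }[t_1,t_2],\qquad\text{where }\mu=\varepsilon+Y(t_1).$$

*Proof.* The domains $\varepsilon^{-1}\Omega_\varepsilon$ have uniformly bounded boundary charts. The embedding $H^2\subset L^\infty$ on these domains gives

$$|\partial_t^j(\varepsilon\nabla)^\alpha z|\le C\varepsilon^{-1/2}Y\le C\kappa\qquad\text{for }j+|\alpha|\le2. \tag{13}$$

For small $\kappa$, the state $w$ therefore stays in a fixed compact subset of $\mathcal S$, and $\partial_tw$ is bounded. The constants below are independent of $\varepsilon$ and of small $\kappa$.

**Step 1: time derivatives.** Put $H(t,x,z)=G(w^a+z)-G(w^a)$ and $\zeta=\partial_t^4\psi$. The chain rule gives

$$\partial_t^4\big[H(t,x,z(t,x))\big]=G'(w)D\zeta+K,\qquad K=(K_0,K').$$

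One term of $K$ is $(\partial_t^4H)(t,x,z)$, which is $O(|z|)$ because $H(t,x,0)=0$. Each other term is a bounded coefficient times a product of factors $\partial_t^jz$, with $1\le j\le3$ and total order at most $4$.

The terms of $\partial_tK$ have the same form, with $j\le4$ and total order at most $5$. In every product, at most one factor has order above $2$. So (13) gives

$$\|K\|\le CX_3,\qquad \|\partial_tK\|\le CX. \tag{14}$$

Differentiate (12) four times in $t$ and pair the result with $\zeta_t$. The spatial flux is $\partial_t^4[m(w^a)-m(w)]$, which is tangent to the wall. Integration by parts therefore produces no boundary term.

With $\sigma,b,A$ evaluated at $w$, put

$$E=\tfrac12\langle\sigma\zeta_t,\zeta_t\rangle+\tfrac12\langle A\nabla\zeta,\nabla\zeta\rangle.$$

Because $w$ is uniformly subsonic, $E$ is comparable to $\|\partial_t^4z\|^2$. In the pairing, the two terms $\pm\langle b\cdot\nabla\zeta_t,\zeta_t\rangle$ coming from (11) cancel. We obtain

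$$\begin{aligned}\frac d{dt}\Big(E-\langle K',\nabla\zeta\rangle-\langle\partial_t^4R,\zeta\rangle\Big)={}&-\big\langle\tfrac12\sigma_t\zeta_t+b_t\cdot\nabla\zeta+\partial_tK_0,\ \zeta_t\big\rangle+\tfrac12\langle A_t\nabla\zeta,\nabla\zeta\rangle\\&-\langle\partial_tK',\nabla\zeta\rangle-\langle\partial_t^5R,\zeta\rangle.\end{aligned}$$

No spatial derivative of a coefficient appears, so there is no factor $1/\varepsilon$.

Up to sign, $\zeta$ is a component of $\partial_t^3z$. Hence $\|\zeta\|+\|\nabla\zeta\|\le X$. By (7) and (14), the right side is at most $C(X^2+\varepsilon X)$. Integration gives

$$\|\partial_t^4z\|^2\le C\Big(\mu^2+(X_3+\varepsilon)X+\int_{t_1}^tX^2\Big).$$

Also $X_3(t)\le\mu+\int_{t_1}^tX$. Young's inequality yields $X^2\le C(\mu^2+\int_{t_1}^tX^2)$. By Gronwall's lemma,

$$X\le C\mu. \tag{15}$$

**Step 2: spatial derivatives.** Let $\sigma^a,b^a,A^a$ be the coefficients at $w^a$. Write $H=G'(w^a)z+Q$, where $Q$ vanishes to second order at $z=0$.

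Every term in a derivative of $Q$ of order at most $4$ contains at least two factors that are $z$ or derivatives of $z$. All but one of them have order at most $2$. By (13),

$$[\![Q]\!]_4\le C\kappa Y.$$

Since $\varepsilon\partial_i\psi_t=\varepsilon\,\partial_t(\partial_i\psi)$, we also have

$$[\![\psi_t]\!]_4\le C(X+\varepsilon Y). \tag{16}$$

By (11), equation (12) can be written as

$$\varepsilon\operatorname{div}(A^a\nabla\psi)=\varepsilon\,\partial_t(\sigma^a\psi_t+b^a\cdot\nabla\psi)+\varepsilon\operatorname{div}(b^a\psi_t)+\varepsilon\operatorname{Div}Q-\varepsilon R.$$

The preceding bounds and $R=\mathcal O(1)$ give

$$[\![\varepsilon\operatorname{div}(A^a\nabla\psi)]\!]_3\le C\big(X+\varepsilon+(\varepsilon+\kappa)Y\big). \tag{17}$$

On the wall, $A^an=\rho(w^a)n$, so the Neumann condition is conormal. Sum the local elliptic estimates on $\varepsilon^{-1}\Omega_\varepsilon$, subtracting a constant on each patch. For $\partial_n\eta=0$ this gives

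$$\|\nabla\eta\|_{k+1}\le C\big(\|\varepsilon\operatorname{div}(A^a\nabla\eta)\|_k+\|\nabla\eta\|\big).$$

Apply this to $\eta=\partial_t^j\psi$ with $k=3-j$, successively for $j=0,1,2,3$. The commutator with $\partial_t^j$ is bounded by $C\sum_{i<j}\|\nabla\partial_t^i\psi\|_{4-j}$, which has already been estimated. The case $j=4$ is contained in $X$. Together with (16) and (17), we get

$$Y\le C\big(X+\varepsilon+(\varepsilon+\kappa)Y\big).$$

For small $\kappa$ and $\varepsilon$, absorb the last term and use (15). ∎

## 7. Proof of Theorem 2

For fixed $\varepsilon$ we use the following special case of Koch's local existence theorem [13, Theorem 1.1]; see also [1, Theorem A.1].

> On a smooth bounded domain, consider $\operatorname{Div}F(t,x,\partial\psi)=R$ with $F'\cdot n=0$, where $F=(F_0,F')$ and $R$ are smooth. Suppose that on an open set the Jacobian of $F$ with respect to $\partial\psi=(\psi_t,\nabla\psi)$ is symmetric, with positive time–time entry and negative definite spatial block. Then smooth compatible data in that set have a unique maximal smooth solution. It continues as long as $(t,x,\partial\psi)$ stays in a compact subset of the set and the second derivatives of $\psi$ stay bounded.

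By (11), this applies to (12) on the set where $w^a+D\psi\in\mathcal S$. The conormal condition is $\rho\,\partial_n\psi=0$. Zero data at $t_0$ are compatible, because $R$ vanishes near $t_0$.

We have $Y(t_0)=0$. Take $\varepsilon$ so small that $C_1\varepsilon<\kappa\sqrt\varepsilon$. Proposition 7 and continuity give $Y\le C_1\varepsilon$ for as long as the solution exists in $I$. By (13), the continuation criterion is met, so the solution exists on all of $I$.

The field $w=w^a+D\psi$ gives a smooth irrotational subsonic solution of (E) on $[0,T]$, with

$$\|w-w^a\|\le C\varepsilon,\qquad \sup|w-w^a|\le C\sqrt\varepsilon.$$

Assertions 1 and 2 follow from (6) and (8).

For assertion 3, let the initial state be $(\rho_v,0)$ for $s\le r$ on the edges at $v$. The relative energy

$$\eta=\tfrac12\rho u^2+\int_{\rho_v}^{\rho}\big(h(\rho')-h(\rho_v)\big)\,d\rho'$$

satisfies $\partial_t\eta+\partial_s[\rho u(B-h(\rho_v))]=0$. Its flux is bounded by $C\eta$, and the weighted fluxes at $v$ sum to zero by (J). Therefore

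$$\sum_{e\ni v}|\omega_e|\int_0^{r-C|t|}\eta\,ds=0$$

for small $|t|$. So the network solution stays at rest near the vertices for such $t$.

At those times $N=0$, and $w^a$ is just $w_e$ extended by constants, which is an exact solution. Choose $t_0$ in this range. Then $R=0$ on $[t_0,0]$, and uniqueness gives $\psi=0$ there. Hence $w(0)=w^a(0)$. ∎

## 8. The competing conditions give different answers

At fixed $B$ we have

$$dp=-\rho u\,du,\qquad d(\rho u^2+p)=u\,d(\rho u).$$

In the subsonic range, the pressure therefore decreases strictly with $|u|$, and the momentum flux increases strictly with $|u|$. A subsonic state satisfying (J) has equal pressures, or equal momentum fluxes, only if all the speeds $|u_e|$ are equal.

Unequal speeds already occur when a small pulse meets a junction. Take three pipes of equal length and area, with closed far ends, meeting at any angles in any node. Start from rest at density $\rho_0$. In the interior of pipe 1, add a small smooth bump in the Riemann invariant that travels towards the junction.

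The conditions (J) determine the outgoing invariants near the rest state. Indeed, with the incoming invariants fixed, their linearization gives $\delta B=\sqrt{p'(\rho_0)}\,\delta u_e$ for all $e$, and conservation of mass forces $\delta B=0$. Standard one-dimensional theory [15] then gives, for a small enough bump, a unique small smooth solution that lasts until after the bump has reached the junction. By Theorem 3(a), Theorem 2 applies, including assertion 3.

By uniqueness, pipes 2 and 3 carry the same network solution. Thus $q_1=-2q_2$ at the junction.

These fluxes cannot vanish at all times. If they did, pipe 2 would be a closed pipe and would stay at rest. By (J), the state at the junction end of pipe 1 would then remain $(\rho_0,0)$. This contradicts the arrival of the bump along characteristics.

So $|u_1|>|u_2|$ at some time. For these fixed, $\varepsilon$-independent initial profiles, the multidimensional Euler solutions converge to a limit that violates both equal pressure and equal momentum flux. That limit does not depend on the junction angles.
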